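# Totally geodesic submanifolds and holonomy from unbroken geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we show that Cartan's local criterion for the existence of a totally geodesic submanifold is also a global one. A subspace of a tangent space of a complete smooth Riemannian manifold is tangent to a complete totally geodesic submanifold if and only if its parallel translates are curvature-invariant along the geodesics tangent to it, each followed up to its first conjugate point. This removes the broken geodesics from Hermann's theorem of 1960. We deduce it from a Frobenius theorem for a single leaf of an arbitrary distribution. The same theorem shows that the holonomy algebra of a connection over a complete manifold is generated by its curvature along the geodesics from one point. The proof rests on a quantitative form of the invariance of parallel transport under thin homotopy.

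## 1 Introduction

In [Her60] Hermann characterized the tangent spaces of complete totally geodesic submanifolds by a curvature condition along once-broken geodesics. In this paper we show that the break is unnecessary, and that each unbroken geodesic need only be followed as far as its first conjugate point.

We first recall the problem. Let $M$ be a complete Riemannian manifold with curvature tensor $R$, and let $W\subset T_pM$ be a subspace. A subspace $V$ is *curvature-invariant* if $R(V,V)V\subset V$. Cartan [Ca46] proved that a totally geodesic submanifold tangent to $W$ exists near $p$ if $W$ stays curvature-invariant when it is translated along the short geodesics tangent to it. To obtain a complete submanifold, Hermann required the same after turning a corner inside the translated subspace. See [Go22, Sect. 4.2] for a recent account of both theorems, and [PR02] for affine versions.

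The corner is easily dispensed with if the metric is real analytic, or if $\exp_p|_W$ is an immersion. In general $\exp_p|_W$ has singularities, and Cartan's argument does not produce a submanifold around the image of a singular point. The question is whether his condition is nevertheless sufficient. We have found no earlier answer for general smooth metrics.

The closest earlier work concerns the question which Ambrose [Am56] asked about his own theorem on isometries $M_1\to M_2$, where broken geodesics play the same role. Hebda [Heb87, Heb94] and Itoh [It96] treated surfaces, and Hebda [Heb10] and Angulo [An15] treated generic metrics. These arguments work with the cut locus or the exponential map of the given manifold $M_1$. Graphs of isometries are totally geodesic in $M_1\times M_2$, so our theorem applies to them too. Our subject, however, is the general case, in which the manifold that would play the part of $M_1$ is the one whose existence has to be proved.

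We work with an arbitrary distribution $D$ on a Riemannian manifold. Our main result, Thm. 6.1, says that if the obstruction to integrability vanishes along the straight horizontal paths from a point, up to their first conjugate points, then that point lies on a complete integral manifold. No integrability is assumed anywhere else. The theorem on totally geodesic submanifolds is Thm. 7.1. A second consequence, Thm. 7.4, replaces the arbitrary paths in the Ambrose–Singer theorem [AS53] by geodesics without conjugate points.

The guiding idea is taken from Mackaay and Picken [MP02], who build on Barrett [Ba91] and on Caetano and Picken [CP94]. Parallel transport changes along a homotopy by the flux of the curvature through it. It is therefore constant along *thin* homotopies, and a geometric object can be rebuilt from transport along radial paths. Hebda's tree-formed curves [Heb87] use the same invariance.

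In our problem we cannot tell in advance that any homotopy is thin, or even what it means to keep the endpoint fixed in the unknown leaf. We therefore fix the endpoint only modulo a transversal, and we estimate the flux. Near a path at which the obstruction first becomes appreciable, the flux is much smaller than the obstruction itself. We deform that path into an almost straight one by a homotopy so short that the obstruction hardly changes, and this contradicts the hypothesis. The other ingredients are the broken geodesics of Morse theory [Mi63] and Yomdin's method of replacing a smooth function by its Taylor polynomials on small cubes [Yo83, YC04].

The remaining sections are as follows.

- **2) Distributions and their lines.** Definitions, and the two examples needed later.
- **3) Parallel transport along broken lines.** The variation formulas and the flux estimate.
- **4) Almost thin homotopies.** We show that the obstruction is small at the end of a path of locally least energy.
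- **5) A lemma on sublevel sets.** A technical section, independent of the others, which provides short homotopies.
- **6) The reconstruction of the leaf.** The main theorem and its proof.
- **7) Totally geodesic submanifolds and holonomy.** The two applications, and an example showing that minimizing geodesics are not enough.

## 2 Distributions and their lines

The material of this section is standard. All manifolds and structures are of class $C^\infty$.

Let $Q$ be a Riemannian manifold and $D\subset TQ$ a subbundle of rank $k\geq1$. Projecting the Levi-Civita connection onto $D$ and onto $D^\perp$ gives a metric connection $\nabla$ on $TQ$ which preserves both summands. We write $\Theta$ for its torsion and $\mathcal R$ for its curvature. For sections $X,Y$ of $D$ we have
$$\Omega(X,Y):=\Theta(X,Y)=-[X,Y]^\perp .$$
Thus $\Omega\colon\Lambda^2D\to D^\perp$ is the obstruction in the Frobenius theorem. Its norm $\tau=|\Omega|$ is a locally Lipschitz function on $Q$.

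**Definition 2.1** A piecewise smooth path is *horizontal* if it is tangent to $D$. A *line* is a smooth horizontal path $c$ with $\nabla_{\dot c}\dot c=0$, and a *broken line* is a finite concatenation of lines. An *integral manifold* is an immersed $k$-dimensional submanifold tangent to $D$.

On an integral manifold $\Omega$ vanishes, and $\nabla$ restricts to the Levi-Civita connection of the induced metric. Its geodesics are therefore lines.

We fix $z_0\in Q$, put $W=D_{z_0}$, and make the following assumption, which is automatic if $Q$ is complete.

**(C)** *For every $L>0$, the horizontal paths from $z_0$ of length at most $L$ all lie in one compact set.*

If $z$ is the endpoint of a horizontal path from $z_0$, then by (C) the lines from $z$ are defined for all time. We write them as $t\mapsto\mathrm{Exp}_z(tw)$ with $w\in D_z$, and abbreviate $\mathrm{Exp}=\mathrm{Exp}_{z_0}$.

**Definition 2.2** The *conjugate-free domain* is
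$$U=\{w\in W\mid d\,\mathrm{Exp}\text{ is injective at }tw\text{ for all }t\in[0,1]\}.$$

**Example 2.3** Let $M$ be a complete Riemannian manifold and $\pi\colon Q\to M$ the bundle of $k$-dimensional subspaces of $TM$. Give $Q$ a metric for which $\pi$ is a Riemannian submersion, with the horizontal spaces of the Levi-Civita connection. Since $\pi$ is proper, $Q$ is complete. For $V\in Q$ let $D_V$ be the horizontal lift of $V$ itself.

Horizontal lifts of geodesics are geodesics of $Q$. Hence the lines are the paths $V(t)$ obtained by translating a subspace along a geodesic tangent to it.

To compute $\Omega$, pass to the orthonormal frame bundle, with its standard horizontal fields $B_1,\dots,B_n$. The inverse image of $D$ is spanned by $B_1,\dots,B_k$ and the fundamental fields of $\mathfrak o(k)\oplus\mathfrak o(n-k)$. Brackets with the latter fields preserve this span, and $[B_i,B_j]$ is the fundamental field of $-R(e_i,e_j)$ [KN63, Ch. III]. So $\Omega$ vanishes at $V$ exactly when $V$ is curvature-invariant.

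**Example 2.4** Let $P\to M$ be a principal $G$-bundle over a complete Riemannian manifold, with a connection of curvature $F$. Let $H\subset G$ be a closed subgroup. Take $Q=P/H$, with the induced horizontal distribution $D$ and a metric for which $Q\to M$ is a Riemannian submersion with these horizontal spaces. The lines are the horizontal lifts of geodesics. The tensor $\Omega$ vanishes at $rH$ exactly when $F_r$ takes its values in the Lie algebra of $H$.

Condition (C) holds. Indeed, a closed ball in $M$ is covered by finitely many trivializing sets on which the connection forms and transition functions take values in compact sets. A path of length at most $L$ splits into a bounded number of pieces, each contained in one of these sets.

## 3 Parallel transport along broken lines

**Definition 3.1** For $u=(u_1,\dots,u_N)\in W^N$, let $c_u\colon[0,N]\to Q$ be the broken line from $z_0$ whose velocity on $[i-1,i]$ is $P_tu_i$. Here $P_t$ is $\nabla$-parallel transport along $c_u$. Its *endpoint*, *energy* and *flux* are
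$$\Phi(u)=c_u(N),\qquad E(u)=\sum_i|u_i|^2,\qquad \Lambda(u)=\int_0^N\tau(c_u(t))\,|\dot c_u(t)|\,dt .$$

By (C) the map $\Phi$ is defined and smooth on $W^N$. Fix $L>0$ and put
$$\mathcal B=\{u\in W^N\mid E(u)\le L^2/N\}.$$
For $u\in\mathcal B$ the path $c_u$ has length at most $L$. It therefore lies in a compact set $K$ which does not depend on $N$.

The letter $C$ denotes positive constants, and $O(\cdot)$ refers to such constants. They may depend on $Q,D,L,N$ and on any chart or compact set that has been fixed. They never depend on $u$, $\xi$, or the parameters $\eta,\lambda$ introduced below.

For $\xi\in W^N$ consider the variation $c_{u+s\xi}$. At $s=0$ put
$$J(t)=P_t^{-1}\partial_sc,\qquad A(t)=P_t^{-1}\nabla_sP_t .$$
Then $A(t)$ is skew-symmetric and preserves $W$. Both $J$ and $A$ are continuous, linear in $\xi$, and zero at $t=0$. We use $P_t$ to regard all tensors along $c_u$ as tensors on $T_{z_0}Q$. On $[i-1,i]$ the definitions of torsion and curvature give
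$$J'=b+\Theta(u_i,J),\qquad A'=\mathcal R(u_i,J),\qquad\text{where } b=\xi_i+Au_i\in W. \tag{1}$$
Write $J=a+n$ with $a\in W$ and $n\in W^\perp$. The first equation splits as
$$a'=\xi_i+Au_i+\Theta(u_i,n)^{D},\qquad n'=\Omega(u_i,a)+\Theta(u_i,n)^\perp. \tag{2}$$
We write $a_i=a_i(u,\xi)$ for $a(i)$. It is smooth in $u$ and linear in $\xi$, and it does not depend on $\xi_{i+1},\dots,\xi_N$.

**Lemma 3.2** *For $u\in\mathcal B$ we have $|J|+|A|\le C|\xi|$ and*
$$|n|\le C\Lambda(u)|\xi|. \tag{3}$$
*In particular, if $\Omega$ vanishes along $\mathrm{Exp}_z(tw)$ for $0\le t\le1$, then the differential of $\mathrm{Exp}_z$ at $w$ takes its values in $D$.*

**Proof:** Apply Gronwall's inequality first to (1) and then to the second equation in (2). The last assertion is the case $N=1$, with base point $z$. ∎

The last assertion is Cartan's local argument. It also lets us locate conjugate points in the base in both of our examples.

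**Lemma 3.3** *Let $\pi\colon Q\to M$ be a smooth map with $d\pi$ injective on $D$. Define $U'$ as in Def. 2.2, with $\pi\circ\mathrm{Exp}$ in place of $\mathrm{Exp}$. If $\Omega$ vanishes on $\mathrm{Exp}(U')$, then $U=U'$.*

**Proof:** Clearly $U'\subset U$. Suppose $w\in U\setminus U'$, and let $t_0w$ be the first point of the ray at which $d(\pi\circ\mathrm{Exp})$ is not injective. By continuity $\Omega$ vanishes on $\mathrm{Exp}([0,t_0]w)$. So $d\,\mathrm{Exp}$ at $t_0w$ is injective with values in $D$. Its composite with $d\pi$ is then injective, a contradiction. ∎

**Lemma 3.4** *For all sufficiently large $N$ the following holds. Let $u\in\mathcal B$, and let $T\subset[0,N]$ be a union of consecutive unit intervals on which both $u_i$ and $\xi_i$ are constant. Suppose that $J(t_0)=0$ for some $t_0\in T$, and let $\beta$ be the value of $b|_T$ at $t_0$. Then*
$$|J(t)-(t-t_0)\beta|\le\tfrac1{10}|t-t_0|\,|\beta|\qquad\text{for }t\in T,\ |t-t_0|\le2. \tag{4}$$
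*Moreover, $\xi\mapsto(a_1,\dots,a_N)$ is invertible, with inverse bounded uniformly on $\mathcal B$.*

**Proof:** Let $\kappa$ bound $\Theta$ and $\mathcal R$ on $K$, and put $\delta=L/\sqrt N$, so that $|u_i|\le\delta$. On $T$ the function $b$ is smooth, and (1) gives
$$|J'-b|\le\kappa\delta|J|,\qquad |b'|\le\kappa\delta^2|J|.$$
If $\delta\le1$ and $\kappa\delta\le1$, then $|J|+|b|\le c|\beta|$ for $|t-t_0|\le2$, with an absolute constant $c$. Hence $|J'-\beta|\le3c\kappa\delta|\beta|$, and (4) holds for large $N$.

If $\xi_1=\dots=\xi_{i-1}=0$, then $J$ and $A$ vanish at $i-1$, so (4) gives
$$|J(i)-\xi_i|\le\tfrac1{10}|\xi_i|. \tag{5}$$
Thus $\xi\mapsto(a_1,\dots,a_N)$ is block triangular. Its entries are bounded, and its diagonal blocks are within $\frac1{10}$ of the identity. ∎

From now on $N\geq 2$ is as large as Lem. 3.4 requires.

## 4 Almost thin homotopies

If a leaf existed, we could deform paths inside it with fixed endpoints. The following definition is our substitute.

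**Definition 4.1** A *chart along $D$* is a smooth map $x\colon O\to\mathbb R^k$, with $O\subset Q$ open, such that
$$|dx(X)|\le\tfrac54|X|\quad(X\in TO),\qquad |dx(X)|\ge\tfrac34|X|\quad(X\in D|_O).$$
Given such a chart, put
$$\mathcal X=\{u\mid E(u)<L^2/N,\ \Phi(u)\in O\},\qquad \rho=x\circ\Phi\colon\mathcal X\to\mathbb R^k.$$
A *homotopy* is a Lipschitz path in a fibre of $\rho$. Its length is measured in $W^N$. It is *$\lambda$-thin* if $\Lambda\le\lambda$ along it.

Every point lies in the domain of such a chart: take a map whose differential at that point is the orthogonal projection onto $D\cong\mathbb R^k$. We fix one chart for the rest of this section.

**Lemma 4.2** *Let $u\in\mathcal X$.*

*a) We have $|d\rho(0,\dots,0,\xi_N)|\ge\frac12|\xi_N|$, so $\rho$ is a submersion. The map $\xi\mapsto(a_1,\dots,a_{N-1})$ is an isomorphism from $\ker d\rho$ to $W^{N-1}$, with uniformly bounded inverse.*

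*b) If $\xi\in\ker d\rho$, then $|d\Phi(\xi)|\le C\Lambda(u)|\xi|$. Hence during a $\lambda$-thin homotopy of length $\ell$ the endpoint travels a distance at most $C\lambda\ell$.*

*c) If $\xi\in\ker d\rho$, then*
$$\tfrac12\,dE(\xi)=\sum_{i<N}\langle u_i-u_{i+1},a_i\rangle+O(\Lambda(u)|\xi|). \tag{6}$$

**Proof:** a) The inequality follows from (5), since $\frac34-\frac54\cdot\frac1{10}>\frac12$. Given $a_1,\dots,a_{N-1}$, triangularity determines $\xi_1,\dots,\xi_{N-1}$. The equation $d\rho(\xi)=0$ then determines $\xi_N$. Both steps have uniform bounds.

b) The equation $dx(a_N+n(N))=0$ gives $|a_N|\le2|n(N)|$. Now use (3).

c) Take the inner product of the first equation in (2) with $u_i$ and integrate over $[i-1,i]$. Since $A$ is skew-symmetric, (3) gives
$$\langle u_i,\xi_i\rangle=\langle u_i,a_i-a_{i-1}\rangle+O(\Lambda(u)|\xi|).$$
Sum by parts, and use $a_0=0$ together with the bound on $a_N$ from b). ∎

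For $\lambda=0$, part b) is the invariance of parallel transport under thin homotopy. The next lemma is where the hypothesis of the main theorem enters.

**Lemma 4.3** *Assume that $\Omega$ vanishes on $\mathrm{Exp}(U)$. Fix a compact set $\mathcal K\subset\mathcal X$, and let $0<\eta,\lambda\le1$. Suppose that $u\in\mathcal K$ is a local minimum of $E$ on its fibre, and that $\Lambda\le\lambda$ on $\mathcal B\cap\{E\le E(u)+\eta\}$. Then*
$$\tau(\Phi(u))\le C\left(\lambda+\lambda^2/\eta\right).$$

**Proof:** Put $\mu=\sqrt\lambda+\lambda/\sqrt\eta$. Since $\lambda\le\mu^2\le2(\lambda+\lambda^2/\eta)$, it suffices to prove $\tau(\Phi(u))\le C\mu^2$.

**Part 1**: *The path $c_u$ is almost a line.* By Lem. 4.2 a) we can choose $\xi\in\ker d\rho$ with $a_i=u_i-u_{i+1}$ for $i<N$. Since $dE(\xi)=0$, equation (6) gives
$$|u_i-u_{i+1}|\le C\lambda. \tag{7}$$
Let $w$ be the mean of the $u_i$, and put $v=(w,\dots,w)$. Then $v\in\mathcal B$, $|u-v|\le C\lambda$, and $c_v(t)=\mathrm{Exp}(tw)$. As $\tau\circ\Phi$ is Lipschitz on $\mathcal B$,
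$$\tau(\Phi(u))\le\tau(\mathrm{Exp}(Nw))+C\lambda. \tag{8}$$
If $Nw\in U$ we are done. Otherwise let $t_*\in(0,N]$ be the least number such that $d\,\mathrm{Exp}$ is not injective at $t_*w$. We shall show that $N-t_*\le C\mu$.

**Part 2**: *The second variation at $u$.* Define
$$I(u,\xi)=\sum_{i<N}\langle\xi_i-\xi_{i+1},a_i(u,\xi)\rangle .$$
We claim that
$$I(u,\xi)\ge-C\mu|\xi|^2\qquad\text{for }\xi\in\ker d\rho_u. \tag{9}$$

Assume $|\xi|=1$. Cover $\mathcal K$ by finitely many coordinate systems in which $\rho$ is a projection. These give a curve $u(s)$, $|s|\le s_0$, in the fibre, with $u(0)=u$ and $\dot u(0)=\xi$. The number $s_0>0$ and the bounds on the first three derivatives of the curve are uniform. Put
$$f(s)=E(u(s)),\qquad g(s)=\sum_{i<N}\big\langle u_i(s)-u_{i+1}(s),\,a_i(u(s),\dot u(s))\big\rangle,\qquad r=\tfrac12\dot f-g .$$

Since $\dot f(0)=0$, there is a uniform $c\in(0,s_0]$ such that $f(s)\le f(0)+\eta$ for $|s|\le c\sqrt\eta$. For these $s$, equation (6) gives $|r(s)|\le C\lambda$. We also have $|\ddot r|\le C$, so Taylor's formula gives
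$$|\dot r(0)|\le C(\lambda/s+s)\qquad\text{for }0<s\le c\sqrt\eta.$$
Taking $s=c\min(\sqrt\eta,\sqrt\lambda)$ we get $|\dot r(0)|\le C\mu$. By (7) we have $\dot g(0)=I(u,\xi)+O(\lambda)$. Finally $\dot g(0)+\dot r(0)=\frac12\ddot f(0)\ge0$. This proves (9).

**Part 3**: *A test variation at $v$.* Choose $\zeta\ne0$ in the kernel of $d\,\mathrm{Exp}$ at $t_*w$. The variation $(\zeta,\dots,\zeta)$ of $v$ has $J(0)=J(t_*)=0$ and $b(0)=\zeta$. By (4), $t_*>2$. Put $\beta=b(t_*)$. By (1), the pair $(J,b)$ solves a homogeneous linear system with bounded coefficients on $[0,N]$. Hence $\beta\ne0$ and $|\zeta|\le C|\beta|$. Write $Y_i$ for the values $a_i$ of this variation.

Let $m$ be the integer with $m+\frac12\le t_*<m+\frac32$, so that $1\le m\le N-1$. Put
$$m'=\min(m+2,N),\qquad j=m'-m,\qquad \sigma_-=t_*-m,\qquad\sigma_+=m'-t_* .$$
Then $\frac12\le\sigma_-<\frac32$ and $0\le\sigma_+\le\frac32$. Either $\sigma_+=N-t_*$ or $\sigma_+>\frac12$, so in both cases
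$$N-t_*\le2N\sigma_+. \tag{10}$$
By (4),
$$|Y_m+\sigma_-\beta|\le\tfrac1{10}\sigma_-|\beta|,\qquad|Y_{m'}-\sigma_+\beta|\le\tfrac1{10}\sigma_+|\beta|.$$

For $\chi\in W$ consider the variation $(0,\dots,0,\chi,\dots,\chi)$ of $v$, with $m$ zeros. Its value $a_{m'}$ is a linear function $Z(\chi)$, and (4) gives $|Z(\chi)-j\chi|\le\frac1{10}j|\chi|$. We can therefore choose $\chi$ with $Z(\chi)=-Y_{m'}$. Then $j|\chi|\le\frac{11}9\sigma_+|\beta|$, and so
$$|j\chi+\sigma_+\beta|\le\tfrac14\sigma_+|\beta| .$$

Now define $\xi_i=\zeta$ for $i\le m$, and $\xi_i=\zeta+\chi$ for $m<i\le m'$. For $i>m'$ choose $\xi_i$, by triangularity, so that $a_i(v,\xi)=0$. Then $a_i(v,\xi)=0$ for all $i\ge m'$, and $|\xi|\le C|\beta|$. Only the term $i=m$ contributes to $I(v,\xi)$, and
$$I(v,\xi)=-\langle\chi,Y_m\rangle\le-\frac{\sigma_-\sigma_+}{j}\left(1-\tfrac1{10}-\tfrac14-\tfrac1{40}\right)|\beta|^2\le-\tfrac18\sigma_+|\beta|^2. \tag{11}$$

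**Part 4**: *Conclusion.* Since $|u-v|\le C\lambda$, we have $a_i(u,\xi)=a_i(v,\xi)+O(\lambda|\xi|)$ for all $i$. In particular $a_N(u,\xi)=O(\lambda|\xi|)$. Together with (3) this gives $|d\rho_u(\xi)|\le C\lambda|\xi|$. By Lem. 4.2 a), changing $\xi_N$ by $O(\lambda|\xi|)$ produces a vector $\tilde\xi\in\ker d\rho_u$, and
$$I(u,\tilde\xi)=I(v,\xi)+O(\lambda|\xi|^2).$$
Comparing (9) with (11), we find $\sigma_+\le C\mu$. By (10), $N-t_*\le C\mu$.

In a parallel frame, $\Omega$ is a smooth function of $t$ along $c_v$, with uniformly bounded second derivative. It vanishes on $[0,t_*]$ by hypothesis. Therefore
$$\tau(\mathrm{Exp}(Nw))\le C(N-t_*)^2\le C\mu^2,$$
and (8) finishes the proof. ∎

## 5 A lemma on sublevel sets

To use Lem. 4.3 we must reach a local minimum of the energy by a homotopy of controlled length. Gradient trajectories of a smooth function can have infinite length, so we allow the energy to rise slightly instead. We start from a known fact of semialgebraic geometry [YC04, Ch. 4], and recall why it holds.

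**Lemma 5.1** *For all $d,r$ there is a constant $C(d,r)$ with the following property. Let $\Delta\subset\mathbb R^d$ be a closed cube of side $\ell$, and $\varphi$ a polynomial of degree at most $r$. Then $\Delta\cap\{\varphi\le0\}$ has at most $C(d,r)$ components. Any two points of one component are joined within it by a path of length at most $C(d,r)\ell$.*

**Proof:** We may assume $\Delta=[0,1]^d$. The sets in question form a semialgebraic family, parametrized by the coefficients of $\varphi$. By Hardt's triviality theorem [BCR98, Sect. 9.3], the parameter space is a finite union of semialgebraic sets over each of which the family is semialgebraically a product.

Triangulate the finitely many compact model fibres. This bounds the number of components. It also joins any two points of a component by a bounded number of segments, each inside a simplex. The images of these segments form finitely many semialgebraic families of paths in $\Delta$. In such a family each coordinate function has a uniformly bounded number of intervals of monotonicity. The lengths are therefore uniformly bounded. ∎

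**Lemma 5.2** *Let $\mathcal X$ be open in a Euclidean space, $\rho\colon\mathcal X\to\mathbb R^k$ a submersion, $f\colon\mathcal X\to\mathbb R$ smooth, and $\mathcal K\subset\mathcal X$ compact. For every $\alpha>0$ there is a constant $C$ with the following property. Let $e\in\mathbb R$ and $0<\eta\le1$, and let $\mathcal C$ be a connected subset of $\mathcal K\cap\{f\le e\}$ contained in one fibre of $\rho$. Then any two points of $\mathcal C$ are joined, in that fibre, by a path of length at most $C\eta^{-\alpha}$ on which $f\le e+\eta$.*

**Proof:** Let $d$ be the dimension of the fibres, and choose an integer $r\ge\max(1,d/\alpha)$. Cover $\mathcal K$ by finitely many compact coordinate boxes $[0,1]^d\times[0,1]^k$ in $\mathcal X$, in each of which the fibres of $\rho$ are the slices $[0,1]^d\times\{y\}$.

The given fibre meets each box in at most one slice. Divide each such slice into cubes of side $\ell$, comparable to $\eta^{1/r}$. We take $\ell$ so small that on each cube $f$ differs by at most $\eta/2$ from its Taylor polynomial $\varphi$ of degree $r-1$ at the centre. All constants are independent of the slice.

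Call the components of the sets $\{\varphi\le e+\eta/2\}$ in these cubes *pieces*. The pieces are compact, they cover $\mathcal C$, and $f\le e+\eta$ on each of them. By Lem. 5.1 there are at most $C\ell^{-d}$ pieces, and two points of a piece are joined within it by a path of length at most $C\ell$.

Since $\mathcal C$ is connected, any two of its points are linked by a chain of distinct pieces in which consecutive ones intersect. The resulting path has length at most $C\ell^{1-d}\le C\eta^{-\alpha}$. ∎

## 6 The reconstruction of the leaf

**Theorem 6.1** *Let $D$ be a distribution on a Riemannian manifold $Q$, and let $z_0\in Q$ satisfy (C). Then $z_0$ lies on a connected integral manifold which is complete in the induced metric if and only if $\Omega$ vanishes on $\mathrm{Exp}(U)$.*

**Proof:** A complete integral manifold through $z_0$ contains all lines from $z_0$, so the condition is necessary. Assume now that it holds. In Parts 1 to 3 we show that $\Omega$ vanishes at the end of every broken line from $z_0$. In Part 4 we assemble these endpoints into the leaf.

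**Part 1**: *The choice of a path.* Suppose that $\Omega\neq0$ at the end of some broken line, given by a vector $u^0\in W^m$. Choose $L$ with $L^2>mE(u^0)$. Dividing each segment into $j$ equal parts describes the same broken line with $N=mj$ segments and energy $mE(u^0)/N<L^2/N$. Fix $j$ so large that Lem. 3.4 applies. Then
$$e_0=\inf\{E(u)\mid u\in\mathcal B,\ \tau(\Phi(u))>0\}<L^2/N .$$

For $0<\eta\le1$ let $u^\eta$ be a point of $\mathcal B$ at which $\tau(\Phi(u))\exp(-E(u)/\eta)$ is largest. Put
$$h=h_\eta=\tau(\Phi(u^\eta))>0,\qquad e_\eta=E(u^\eta)\ge e_0.$$
By this choice,
$$\tau(\Phi(u))\le h\exp\big((E(u)-e_\eta)/\eta\big)\qquad\text{for all }u\in\mathcal B. \tag{12}$$
If $\tau(\Phi(u))>0$, then (12) gives
$$e_\eta\le E(u)+\eta\log\frac{\max_K\tau}{\tau(\Phi(u))}.$$
Hence $e_\eta\to e_0$ as $\eta\to0$.

From now on $\eta$ runs through a sequence tending to $0$ along which $u^\eta$ converges, say to $u^\infty$. Then $E(u^\infty)=e_0$, and we claim that $\tau(\Phi(u^\infty))=0$. If $e_0>0$, this holds because $u^\infty$ is a limit of points of smaller energy. If $e_0=0$, it holds because $\Phi(0)=z_0\in\mathrm{Exp}(U)$. Consequently $h\to0$.

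**Part 2**: *The flux is smaller than $h$.* Let $u\in\mathcal B$ with $E(u)\le e_\eta+\eta$. For $0\le\theta\le1$ we have
$$c_u(i-1+\theta)=\Phi(u_1,\dots,u_{i-1},\theta u_i,0,\dots,0).$$
The argument on the right has energy at most
$$E(u)-(1-\theta^2)|u_i|^2\le e_\eta+\eta-(1-\theta)^2|u_i|^2.$$
Applying (12) to it and integrating, we obtain
$$\Lambda(u)\le\sum_i h\,|u_i|\int_0^1\exp\big(1-(1-\theta)^2|u_i|^2/\eta\big)\,d\theta\le3Nh\sqrt\eta=:\lambda. \tag{13}$$
For small $\eta$ we have $\lambda\le1$.

**Part 3**: *Deformation to a local minimum.* Fix a chart $x\colon O\to\mathbb R^k$ along $D$ around $\Phi(u^\infty)$, a compact neighbourhood $O'\subset O$ of that point, and a number $e_1$ with $e_0<e_1<L^2/N$. The set
$$\mathcal K=\{u\mid E(u)\le e_1,\ \Phi(u)\in O'\}$$
is a compact subset of $\mathcal X$. None of these choices depends on $\eta$. For small $\eta$ we have $u^\eta\in\mathcal K$ and $e_\eta+\eta<e_1$.

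Let $\mathcal C$ be the component containing $u^\eta$ of the compact set
$$\mathcal K\cap\{\rho=\rho(u^\eta)\}\cap\{E\le e_\eta+\eta/2\},$$
and let $u^*$ minimize $E$ on $\mathcal C$.

Apply Lem. 5.2 with $f=E$, with $\alpha=\frac14$, and with $\eta/2$ in place of $\eta$. It gives a homotopy from $u^\eta$ to $u^*$ of length at most $C\eta^{-1/4}$, along which $E\le e_\eta+\eta$. By (13) this homotopy is $\lambda$-thin. By Lem. 4.2 b) the endpoint travels a distance at most $C\lambda\eta^{-1/4}\le Ch\eta^{1/4}$, and it stays in $K$. This has two consequences.

First,
$$h\le\tau(\Phi(u^*))+Ch\eta^{1/4}. \tag{14}$$

Secondly, $\Phi(u^*)\to\Phi(u^\infty)$, so $\Phi(u^*)$ lies in the interior of $O'$ for small $\eta$. We also have $E(u^*)\le e_\eta<e_\eta+\eta/2$. A small connected neighbourhood of $u^*$ in its fibre therefore lies in $\mathcal C$, and so $u^*$ is a local minimum of $E$ on the fibre.

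By (13), Lem. 4.3 applies to $u^*$ and gives
$$\tau(\Phi(u^*))\le C(\lambda+\lambda^2/\eta)\le C(h\sqrt\eta+h^2).$$
Substituting this in (14) and dividing by $h$, we find
$$1\le C\big(\sqrt\eta+h+\eta^{1/4}\big).$$
The right-hand side tends to $0$, which is a contradiction. So $\Omega$ vanishes at the end of every broken line from $z_0$.

**Part 4**: *The leaf.* Let $S$ be the set of these endpoints. If $z\in S$, then all lines from $z$ lie in $S$, so $\Omega$ vanishes along them. By Lem. 3.2, $\mathrm{Exp}_z$ embeds a small ball in $D_z$ as an integral manifold contained in $S$.

Two integral manifolds through a point $z'$ agree near $z'$. Indeed, their geodesics are lines, so each contains the image under $\mathrm{Exp}_{z'}$ of a small ball as an open subset. The embedded balls thus form an atlas, which makes $S$ an injectively immersed integral manifold.

Every line starting in $S$ is a geodesic of $S$ and is defined for all time. Hence $S$ is connected and geodesically complete, and so it is complete by the Hopf–Rinow theorem. ∎

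**Remark 6.2** The number of derivatives used in Lem. 5.2 grows with $N$. The proof therefore needs $C^\infty$ data, and we make no claim for metrics of finite differentiability.

## 7 Totally geodesic submanifolds and holonomy

Let $M$ be a complete connected Riemannian manifold, $p\in M$, and $W\subset T_pM$ a nonzero subspace. For $w\in W$ let $W_w$ be the parallel translate of $W$ along $\exp_p(tw)$, $0\le t\le1$. Put
$$U_W=\{w\in W\mid d(\exp_p|_W)\text{ is injective at }tw\text{ for all }t\in[0,1]\}.$$
Thus conjugate points are measured by the Jacobi fields which vanish at $p$ and have initial derivative in $W$.

**Theorem 7.1** *The following are equivalent.*

*a) $W_w$ is curvature-invariant for every $w\in U_W$.*

*b) $W_w$ is curvature-invariant for every $w\in W$.*

*c) There are a complete connected Riemannian manifold $S$, a totally geodesic isometric immersion $\iota\colon S\to M$, and a point $s\in S$ with $\iota(s)=p$ and $d\iota(T_sS)=W$.*

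**Proof:** The tangent spaces of a totally geodesic submanifold are parallel along it and curvature-invariant, so c) implies b). Clearly b) implies a).

Assume a), and take $Q$ and $D$ as in Ex. 2.3, with base point $z_0=W$. Identifying $D_{z_0}$ with $W$, we have $\mathrm{Exp}(w)=W_w$ and $\pi\circ\mathrm{Exp}=\exp_p|_W$. By a), $\Omega$ vanishes on $\mathrm{Exp}(U_W)$, and Lem. 3.3 gives $U=U_W$.

By Thm. 6.1 there is a complete integral manifold $S$ through $z_0$. The map $\iota=\pi|_S$ is an isometric immersion with $d\iota(T_{z_0}S)=W$. The geodesics of $S$ are lines, and these project to geodesics of $M$. So $\iota$ is totally geodesic. ∎

**Remark 7.2** Under a positivity assumption the criterion involves only a bounded disc. Let $k=\dim W\ge2$. Suppose that along each unit-speed geodesic $\gamma$ tangent to $W$, up to length $\pi$, the translate of $W$ is curvature-invariant and the trace of $R(\cdot,\dot\gamma)\dot\gamma$ on it is at least $k-1$. Myers' argument, applied to vector fields in that translate, gives a conjugate point at distance at most $\pi$. Hence a) holds and $S$ exists. Every point of $S$ lies within distance $\pi$ of $s$, so $S$ is compact.

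The conjugate locus cannot be replaced by the cut locus in Thm. 7.1.

**Example 7.3** Take the flat torus $\mathbb R^3/\mathbb Z^3$ and a plane $W$ with $W\cap\mathbb Z^3=\{0\}$, so that $\exp_p|_W$ is injective. Choose $w\in W$ with $|w|=3$, and put $q=\exp_p(w)$. Use Euclidean coordinates $(x,y,z)$ centred at $q$, with the $x$-axis along $w$ and the $z$-axis normal to $W$.

Choose a ball around $q$ which misses the image of the closed disc of radius $2$ in $W$, and which meets the segment $\exp_p([0,1]w)$ only in the $x$-axis. Add to the metric the term $\phi\,yz\,dx^2$, where $\phi$ is a small function supported in this ball with $\phi(q)\ne0$.

The new metric has diameter less than $2$. All minimizing geodesics from $p$ tangent to $W$ therefore stay in the flat region, and the translates of $W$ along them are curvature-invariant. The perturbation and its first derivatives vanish on the segment, which thus remains a geodesic with the same parallel transport. But at $q$ we have
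$$\langle R(\partial_y,\partial_x)\partial_x,\partial_z\rangle=-\tfrac12\phi(q)\ne0.$$
So b) fails, and no complete totally geodesic surface is tangent to $W$.

We end with holonomy. Let $P\to M$ be a principal $G$-bundle with a connection of curvature $F$, and fix a point $r_0$ over $p$. For a path $c$ from $p$, let $r_c$ be the endpoint of its horizontal lift from $r_0$. The Ambrose–Singer theorem [AS53] states that the holonomy algebra at $r_0$ is spanned by the values of $F$ at all the points $r_c$.

**Theorem 7.4** *If $M$ is complete and connected, the holonomy algebra at $r_0$ is generated, as a Lie algebra, by the values of $F$ at the points $r_\gamma$, where $\gamma$ runs through the geodesic segments from $p$ which contain no point conjugate to $p$.*

**Proof:** Let $\mathfrak h$ be the Lie algebra generated by these values. It is contained in the holonomy algebra. Its normalizer
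$$H=\{g\in G\mid\mathrm{Ad}_g\mathfrak h=\mathfrak h\}$$
is a closed subgroup whose Lie algebra contains $\mathfrak h$. Take $Q=P/H$ as in Ex. 2.4, with $z_0=r_0H$. By Lem. 3.3 and Thm. 6.1, there is a complete integral manifold $S$ through $z_0$.

The projection $S\to M$ is a local isometry from a complete manifold, and hence a covering. So the horizontal lift to $Q$, starting at $z_0$, of any contractible loop at $p$ is closed. In other words, the restricted holonomy group lies in $H$.

Now let $c$ be any path from $p$, and let $\gamma$ be a shortest path in its homotopy class with fixed endpoints. Then $\gamma$ is a geodesic with no conjugate point before its endpoint. By continuity, $F_{r_\gamma}$ takes its values in $\mathfrak h$.

We have $r_c=r_\gamma g$ for some $g$ in the restricted holonomy group. Hence $F_{r_c}$ takes its values in $\mathrm{Ad}_{g^{-1}}\mathfrak h=\mathfrak h$. By the Ambrose–Singer theorem, the holonomy algebra is contained in $\mathfrak h$. ∎

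**Remark 7.5** Apply Thm. 7.4 to the Levi-Civita connection of a complete simply connected manifold. A tensor at $p$ then extends to a parallel tensor field as soon as it is annihilated by all curvature operators brought back to $p$ along geodesics without conjugate points. In particular, de Rham splittings and Kähler structures can be recognized from the geodesics issuing from a single point.

## References

[Am56] W. Ambrose, Parallel translation of Riemannian curvature, *Ann. of Math.* 64 (1956), 337–363.

[AS53] W. Ambrose and I. M. Singer, A theorem on holonomy, *Trans. Amer. Math. Soc.* 75 (1953), 428–443.

[An15] P. Angulo Ardoy, Linking curves, sutured manifolds and the Ambrose conjecture for generic 3-manifolds, arXiv:1509.02125.

[Ba91] J. W. Barrett, Holonomy and path structures in general relativity and Yang–Mills theory, *Internat. J. Theoret. Phys.* 30 (1991), 1171–1215.

[BCR98] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

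[CP94] A. Caetano and R. Picken, An axiomatic definition of holonomy, *Internat. J. Math.* 5 (1994), 835–848.

[Ca46] É. Cartan, *Leçons sur la géométrie des espaces de Riemann*, 2nd ed., Gauthier-Villars, 1946.

[Go22] C. Gorodski, Topics in polar actions, arXiv:2208.03577.

[Heb87] J. J. Hebda, Parallel translation of curvature along geodesics, *Trans. Amer. Math. Soc.* 299 (1987), 559–572.

[Heb94] J. J. Hebda, Metric structure of cut loci in surfaces and Ambrose's problem, *J. Differential Geom.* 40 (1994), 621–642.

[Heb10] J. J. Hebda, Heterogeneous Riemannian manifolds, *Int. J. Math. Math. Sci.* (2010).

[Her60] R. Hermann, Existence in the large of totally geodesic submanifolds of Riemannian spaces, *Bull. Amer. Math. Soc.* 66 (1960), 59–61.

[It96] J. Itoh, The length of a cut locus on a surface and Ambrose's problem, *J. Differential Geom.* 43 (1996), 642–651.

[KN63] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

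[MP02] M. Mackaay and R. Picken, Holonomy and parallel transport for Abelian gerbes, *Adv. Math.* 170 (2002), 287–339.

[Mi63] J. Milnor, *Morse Theory*, Princeton University Press, 1963.

[PR02] K. Pawel and H. Reckziegel, Affine submanifolds and the theorem of Cartan–Ambrose–Hicks, *Kodai Math. J.* 25 (2002).

[Yo83] Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, *Math. Ann.* 264 (1983), 495–515.

[YC04] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.
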